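\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the anti-canonical rings of $\bQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

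\begin{abstract}
We prove that the anti-canonical ring of a $\bQ$-Fano $3$-fold is generated in degrees at most $106$, with relations in degrees at most $212$. For a weak $\bQ$-Fano $3$-fold the bounds are $186$ and $372$. In particular, every Fano $3$-fold with canonical singularities is anti-canonically embedded in a weighted projective space whose weights do not exceed $186$. No assumption is made on the existence or the singularities of anti-canonical divisors.
\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is $\bC$, and our terminology is that of Koll\'ar--Mori \cite{KM}.

Following Chen--Jiang \cite{CJ}, a {\it weak $\bQ$-Fano variety} is a $\bQ$-factorial terminal projective variety $X$ with $-K_X$ nef and big. It is {\it $\bQ$-Fano} if moreover $\rho(X)=1$. The {\it anti-canonical ring}
$$R=R(X)=\bigoplus_{m\geq 0}H^0(X,-mK_X)$$
is finitely generated. We denote by $w(X)$ the largest degree of a minimal homogeneous generator of $R$, and by $w'(X)$ the largest degree of a minimal relation among these generators. Thus $Z=\operatorname{Proj}R$ lies in a weighted projective space with weights at most $w(X)$, and is cut out by equations of degree at most $w'(X)$.

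The graded ring approach to the classification of $\bQ$-Fano $3$-folds (see \cite{ABR, BK}) seeks to write down these equations. Its starting point is the finite list of possible Hilbert series of $R$. A Hilbert series suggests a set of weights but does not determine it, since generators and relations of the same degree cancel. This leads to the following problem.

\begin{prob}\label{problem}
Determine the maximum of $w(X)$ over all (weak) $\bQ$-Fano $3$-folds.
\end{prob}

This maximum is at least $33$.

\begin{example}[{\cite[List 16.6, No.95]{Fletcher}}]\label{ex66}
For a general $X_{66}\subset\bP(1,5,6,22,33)$, the ring $R$ is the homogeneous coordinate ring. Hence $w(X_{66})=33$ and $w'(X_{66})=66$.
\end{example}

Much more is known about the function field than about the ring. The map $\varphi_{-m}$ defined by $|-mK_X|$ is birational for $m\geq 39$ on $\bQ$-Fano $3$-folds and for $m\geq 97$ on weak $\bQ$-Fano $3$-folds by \cite{CJ}. Jiang and Zou \cite{JZ} lowered the second bound to $59$. These results concern general points of $X$, whereas generators of $R$ may be needed on account of any special point, curve or surface. The usual way to control all points at once is to apply effective base point freeness \cite{Kol93} and regularity to a Cartier multiple of $-K_X$. However, the Gorenstein index is only known to be at most $840$ by \cite[Proposition 2.4]{CJ}, and it equals $420$ for $X_{19}\subset\bP(1,3,4,5,7)$. So this route gives bounds in the thousands at best.

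Our main results are the following.

\begin{thm}\label{main1}
Let $X$ be a $\bQ$-Fano $3$-fold. Then $w(X)\leq 106$ and $w'(X)\leq 212$. Moreover, the systems $|-mK_X|$ with $1\leq m\leq 65$ have no common base point.
\end{thm}

\begin{thm}\label{main2}
Let $X$ be a weak $\bQ$-Fano $3$-fold. Then $w(X)\leq 186$ and $w'(X)\leq 372$. Moreover, the systems $|-mK_X|$ with $1\leq m\leq 105$ have no common base point.
\end{thm}

\begin{remark}
Theorem \ref{main2} applies to every projective $3$-fold with canonical singularities and nef and big anti-canonical divisor. Indeed, such a $3$-fold has a crepant $\bQ$-factorial terminal model \cite[Theorems 6.23, 6.25]{KM}, and this model has the same anti-canonical ring.
\end{remark}

We avoid the Gorenstein index by allowing the degree of a section to depend on the subvariety at which it is used. Let $n=\dim X$. For an irreducible closed subset $V\subset Z$, set
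$$e(V):=\min\{m>0\mid \text{some } f\in R_m \text{ does not vanish identically on } V\},$$
and for $0\leq k\leq n$ set
$$e_k:=\max\{e(V)\mid \codim_Z V=k\}.$$
So $e_0$ is the first positive degree in which a section appears, and $e_n$ is the least $m$ such that $R_1,\dots,R_m$ have no common zero. These numbers control the whole ring.

\begin{thm}\label{key}
Let $X$ be a weak $\bQ$-Fano variety of dimension $n\geq 1$. Then
$$w(X)\leq e_0+\dots+e_n-1\quad\text{and}\quad w'(X)\leq 2(e_0+\dots+e_n-1).$$
\end{thm}

Both inequalities are equalities in Example \ref{ex66}. They are classical if $R$ has a homogeneous regular sequence of degrees $e_0,\dots,e_n$. The definition of $e_k$ does not provide such a sequence, because different components of a base locus may require different degrees.

It remains to bound each $e_k$ by its predecessors. Let $r_x$ be the Cartier index of $K_X$ at $x\in X$, and put
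$$\lambda=\lambda(X):=\#\{\zeta\in\bC\setminus\{1\}\mid \zeta^{r_x}=1\text{ for some }x\in X\}.$$
This number behaves like the sum of the local indices rather than their least common multiple. On weak $\bQ$-Fano $3$-folds it is at most $23$.

\begin{thm}\label{recursion}
Let $X$ be a weak $\bQ$-Fano $3$-fold. Then, for $k=1,2,3$,
$$e_k\leq e_0+\dots+e_{k-1}+\lambda+3-k.$$
\end{thm}

\begin{remark}
These results fall short of a complete answer to Problem \ref{problem}, as we know no example with $w(X)>33$. They also do not improve the birationality bounds quoted above.
\end{remark}

The proof of Theorem \ref{recursion} adapts Koll\'ar's idea in \cite{Kol93}, which is to shrink a base locus by counting the zeros of an Euler characteristic. Here the Euler characteristic is a quasi-polynomial, and we count its frequencies. The perturbations of boundaries are those of the base point free theorem \cite{KMM}. The filtration used for Theorem \ref{key} is a refinement of the filtration by jumping coefficients of \cite{ELSV}. For presentations of section rings on orbifold curves, see \cite{VZB, OD}.

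The paper is arranged as follows. Section \ref{prelim} collects numerical facts and introduces adjoint modules on the strata of a log resolution. In Section \ref{nonvanishing} we use these modules to produce sections and prove Theorem \ref{recursion}. In Section \ref{generators} we filter $R$ by adjoint modules, prove Theorem \ref{key}, and deduce Theorems \ref{main1} and \ref{main2}.

\section{\bf Preliminaries}\label{prelim}

\subsection{Baskets and the number $\lambda$}\

Let $X$ be a weak $\bQ$-Fano $3$-fold with Reid's basket $\{(b_i,r_i)\}$, and write $P_{-m}=\dim R_m$. There are finitely many points $x$ with $r_x>1$, and each such $r_x$ occurs among the $r_i$ (see \cite{YPG}). By \cite{KMMT} and \cite[10.3]{YPG},
\begin{equation}\label{24}
\sum_i\Big(r_i-\frac1{r_i}\Big)\leq 24.
\end{equation}
We use three further known facts.
\begin{itemize}
\item[(F1)] $P_{-8}\geq 2$ (\cite[Theorem 1.1]{CC}).
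\item[(F2)] If $P_{-1}=0$, then some $r_i$ equals $2$ (\cite[proof of Theorem 1.8, Case IV]{CJ}).
\item[(F3)] If $P_{-2}=0$, then the basket is one of those numbered No.1--No.23 in \cite[Theorem 3.5]{CC} and \cite[Proposition 3.14]{CJ}. One has $P_{-5}>0$ for No.1 and $P_{-4}>0$ for all the others.
\end{itemize}

\begin{lem}\label{lambda}
Let $X$ be a weak $\bQ$-Fano $3$-fold.
\begin{itemize}
\item[(i)] $\lambda\leq 23$.
\item[(ii)] If $P_{-1}=0$, then $\lambda\leq 21$.
\item[(iii)] If $P_{-2}=0$, then $\lambda\leq 15$. For the baskets No.1--No.4, $\lambda\leq 13$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\lambda\leq\sum_i(r_i-1)<24$ by (\ref{24}).

(ii) Suppose that $\lambda\geq 22$, and let $r_1,\dots,r_s$ be the indices that are at least $3$. Then $\sum_{i\leq s}(r_i-1)\geq 21$. By (F2) and (\ref{24}), $\sum_{i\leq s}(r_i-\frac{1}{r_i})\leq\frac{45}{2}$. Hence $\sum_{i\leq s}(1-\frac{1}{r_i})\leq\frac32$, and so $s\leq 2$. If $s=2$, one index is at least $12$, and $\frac23+\frac{11}{12}>\frac32$ gives a contradiction. If $s=1$, then $r_1=22$ and $\lambda=21$, again a contradiction.

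(iii) The sets of indices of No.1--No.4 are $\{2,3,4,5\}$, $\{2,3,4,7\}$, $\{2,3,11\}$ and $\{2,3,4,10\}$. They give $\lambda=9,11,13,13$. The set of indices of any other basket in (F3) is contained in one of these or in one of
$$\{2,3,9\},\ \{2,3,14\},\ \{2,3,5,7\},\ \{2,3,5,8\},\ \{2,3,13\}.$$
The latter give $\lambda=9,15,13,13,15$.
\end{proof}

\subsection{The log resolution}\label{setting}\

Now let $X$ be a weak $\bQ$-Fano variety of any dimension $n\geq 1$. Fix a canonical divisor $K_X$, so that the elements of $R_m$ are rational functions. Fix also a minimal system of homogeneous generators of $R$, whose members we simply call {\it generators}. For an irreducible closed subset $V\subset Z$, let $\pp_V\subset R$ be its homogeneous prime ideal. Note that there is a generator of degree $e(V)$ outside $\pp_V$.

For a resolution $\pi:Y\to X$, let $g:Y\to Z$ be the induced morphism and put $P:=\pi^*(-K_X)$. A multiple of $P$ is linearly equivalent to the pullback of an ample divisor on $Z$. For $0\neq f\in R_m$, put
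$$D_f:=\operatorname{div}_Y(f)+mP.$$
This is an effective $\bQ$-divisor, and its support is $g^{-1}(\{f=0\})$.

By Kodaira's lemma \cite[Proposition 2.61]{KM}, we can choose $Y$ projective, with a simple normal crossing divisor $E=\sum E_i$, so that:
\begin{itemize}
\item $E$ contains the exceptional divisors of $\pi$, the support of $P$, and the support of $D_f$ for every generator $f$;
\item $P-\sum\epsilon_iE_i$ is ample for some rational numbers $0\leq\epsilon_i<1$.
\end{itemize}
This resolution is fixed from now on. Write $P=\sum p_iE_i$ and $K_Y=-P+\sum a_iE_i$, where $a_i\geq 0$, and $a_i=0$ unless $E_i$ is $\pi$-exceptional. Let $\ell$ be a positive integer such that $\ell P$ is integral.

\subsection{Adjoint modules}\

A {\it stratum} is a connected component $S$ of $\bigcap_{j\in J}E_j$ for some index set $J$, with $S=Y$ for $J=\emptyset$. It is smooth and irreducible, and it determines $J$. We write $E_J=\sum_{j\in J}E_j$ and $\pp_S=\pp_{g(S)}$.

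\begin{definition}
Let $t\geq 0$ be an integer. An {\it adjoint datum of level $t$} is a pair $(S,\Gamma)$, where $S$ is a stratum and $\Gamma=\sum\gamma_iE_i$ is a $\bQ$-divisor such that $tP-K_Y-\Gamma$ is ample. An integer $m$ is {\it admissible} if $mp_j-\gamma_j\in\ZZ$ for all $j\in J$. We set
$$\LL_m(S,\Gamma):=\begin{cases}\OO_Y(\roundup{mP-\Gamma}+E_J)|_S,&\text{if $m$ is admissible};\\ 0,&\text{otherwise},\end{cases}$$
and we define the {\it adjoint module}
$$M_t(S,\Gamma):=\bigoplus_{m\geq t}H^0(S,\LL_m(S,\Gamma)).$$
\end{definition}

Having level $t$ is an open and convex condition on $\Gamma$. Since $P$ is nef, a datum of level $t$ also has level $t'$ for every $t'\geq t$.

Let $f\in R_e\setminus\pp_S$. No $E_j$ with $j\in J$ occurs in $D_f$, so $ep_j\in\ZZ$ for these $j$. Thus $m$ is admissible if and only if $m+e$ is. Since $D_f\geq 0$, multiplication by $f$ defines an injection $\LL_m(S,\Gamma)\to\LL_{m+e}(S,\Gamma)$. Letting $\pp_S$ act by zero, we make $M_t(S,\Gamma)$ a graded $R$-module on which every homogeneous $f\notin\pp_S$ acts injectively.

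\begin{lem}\label{basic}
Let $(S,\Gamma)$ be an adjoint datum of level $t$.
\begin{itemize}
\item[(i)] $H^q(S,\LL_m(S,\Gamma))=0$ for $q>0$ and $m\geq t$.
\item[(ii)] Let $f\notin\pp_S$ be a generator of degree $e$. Then $(S,\Gamma+cD_f)$ has level $t+e$ for every rational $c\in[0,1]$, and
$$M_{t+e}(S,\Gamma+D_f)=f\cdot M_t(S,\Gamma).$$
\item[(iii)] Put $\Gamma_0:=\sum(\epsilon_i-a_i)E_i$. Then $(Y,\Gamma_0)$ has level $0$, and $M_0(Y,\Gamma_0)=R$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $m$ is admissible. The divisor $H=mP-K_Y-\Gamma$ is ample, and its fractional part is supported on $\sum_{i\notin J}E_i$, which restricts to a simple normal crossing divisor on $S$. By adjunction, $\LL_m(S,\Gamma)\cong\omega_S\otimes\OO_Y(\roundup{H})|_S$. Now apply the Kawamata--Viehweg vanishing theorem.

(ii) The divisor
$$(t+e)P-K_Y-\Gamma-cD_f\equiv(tP-K_Y-\Gamma)+(1-c)eP$$
is ample. The equality of modules follows from
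$$\roundup{(m+e)P-\Gamma-D_f}=\roundup{mP-\Gamma}-\operatorname{div}_Y(f).$$

(iii) The divisor $-K_Y-\Gamma_0=P-\sum\epsilon_iE_i$ is ample. All coefficients of $\Gamma_0$ are less than $1$, so $\roundup{mP-\Gamma_0}\geq\rounddown{mP}$. Also $\pi_*\roundup{mP-\Gamma_0}=-mK_X$. Hence $H^0(Y,\roundup{mP-\Gamma_0})=R_m$.
\end{proof}

\section{\bf When does a subvariety leave the base locus?}\label{nonvanishing}

We keep the notation of Section \ref{prelim}. Given $V\subset Z$, we shall construct an adjoint module of controlled level which is a nonzero ideal of $R/\pp_V$. Its first nonzero degree bounds $e(V)$. We begin by estimating the first nonzero degree of an adjoint module.

\subsection{Hilbert functions of adjoint modules}\

\begin{prop}\label{window}
Assume that $n=3$. Let $(S,\Gamma)$ be an adjoint datum of level $t$ with $M_t(S,\Gamma)\neq 0$, and let $d=\dim g(S)$. Then $M_t(S,\Gamma)$ has a nonzero element of some degree $m$ with $t\leq m\leq t+d+\lambda$.
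\end{prop}

\begin{proof}
Put $\chi(m)=\chi(S,\LL_m(S,\Gamma))$ for $m\in\ZZ$. We claim that
\begin{equation}\label{quasi}
\chi(m)=p(m)+\sum_{x:\,r_x>1}c_x(m),
\end{equation}
where $p$ is a polynomial of degree at most $d$ and $c_x(m+r_x)=c_x(m)$. Observe that if $p_i\notin\ZZ$, then $\pi(E_i)$ is a point $x$ with $r_x>1$, and $r_xp_i\in\ZZ$.
\smallskip

{\bf Case 1.} $p_j\notin\ZZ$ for some $j\in J$.

Then $\pi(S)$ is a point $x$ with $r_x>1$, and $r_xP$ is a principal divisor near $S$. Hence $\LL_{m+r_x}(S,\Gamma)\cong\LL_m(S,\Gamma)$, which gives (\ref{quasi}).
\smallskip

{\bf Case 2.} $p_j\in\ZZ$ for all $j\in J$.

Some integer is admissible because the module is nonzero, so all integers are. With $G=\roundup{-\Gamma}+E_J$, we have
$$\roundup{mP-\Gamma}+E_J=mP+G+\sum_{x:\,r_x>1}F_x(m).$$
Here $F_x(m)$ is a $\bQ$-divisor supported in $\pi^{-1}(x)$, and it depends only on $m$ modulo $r_x$. In $H^*(Y,\bQ)$ we have $P\cdot F_x(m)=0$, and $F_x(m)\cdot F_y(m)=0$ for $x\neq y$. So the Hirzebruch--Riemann--Roch formula reads
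$$\chi(m)=\int_S\Big(\exp(mP)+\sum_x\big(\exp(F_x(m))-1\big)\Big)\exp(G)\operatorname{td}(S).$$
Since $(P|_S)^{d+1}=0$, this gives (\ref{quasi}).
\smallskip

By (\ref{quasi}), the sequence $\chi$ satisfies the linear recurrence with characteristic polynomial $(z-1)^{d+1}\prod_\zeta(z-\zeta)$, where $\zeta$ runs over the $\lambda$ roots of unity in the definition of $\lambda$. If $\chi$ vanished at the $d+1+\lambda$ integers $t,\dots,t+d+\lambda$, it would vanish for all $m\geq t$. By Lemma \ref{basic}(i), $\chi(m)=h^0(S,\LL_m(S,\Gamma))$ for $m\geq t$, and the assertion follows.
\end{proof}

\subsection{Lifting sections}\

\begin{definition}
Let $V\subset Z$ be an irreducible closed subset. An adjoint datum $(S,\Gamma)$ is {\it adapted to $V$} if:
\begin{itemize}
\item[(a)] $\gamma_j=1$ for all $j\in J$;
\item[(b)] $\gamma_i\geq 0$ whenever $E_i$ is not $\pi$-exceptional;
\item[(c)] $V\subset g(S)$, and $\gamma_i<1$ for every $i\notin J$ with $V\subset g(S\cap E_i)$.
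\end{itemize}
\end{definition}

For example, $(Y,\Gamma_0)$ is adapted to every $V$.

Assume (a), and let $m$ be admissible. The divisor $N_m:=\roundup{mP-\Gamma}+E_J$ coincides with $mP$ near the generic point of $S$. So every $u\in R_m$ restricts to a rational section of $\LL_m(S,\Gamma)$, which is zero exactly when $u\in\pp_S$. We may therefore regard both $(R/\pp_S)_m$ and $H^0(S,\LL_m(S,\Gamma))$ as subspaces of the fiber of $\OO_Y(\rounddown{mP})$ at the generic point of $S$. This is compatible with multiplication by elements of $R$.

\begin{lem}\label{lifting}
Let $(S,\Gamma)$ be an adjoint datum of level $t$ adapted to $V$. Then $M_t(S,\Gamma)$ is an ideal of $R/\pp_S$, and it is not contained in $\pp_V/\pp_S$.
\end{lem}

\begin{proof}
Let $m\geq t$ be admissible. By (a) and (b), $\pi_*N_m\leq-mK_X$, so $H^0(Y,N_m)\subset R_m$. For the first assertion it suffices to show that $H^0(Y,N_m)\to H^0(S,N_m|_S)$ is surjective.

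Write $J=\{1,\dots,s\}$. Let $S_l$ be the component of $E_1\cap\dots\cap E_l$ containing $S$, with $S_0=Y$. For $1\leq l\leq s$ and a small rational $\epsilon>0$, comparing coefficients gives
$$\OO_Y(N_m-E_l)|_{S_{l-1}}=\LL_m\big(S_{l-1},\ \Gamma-\epsilon(E_{l+1}+\dots+E_s)\big).$$
The datum on the right has level $t$, so this sheaf has vanishing $H^1$ by Lemma \ref{basic}(i). As $S_l$ is a connected component of $S_{l-1}\cap E_l$, every section of $N_m|_{S_l}$ extends to $S_{l-1}$. The surjectivity follows.

For the second assertion, let $B$ be the union of the sets $g(S\cap E_i)$ with $i\notin J$ and $\gamma_i\geq 1$. By (c), $V\not\subset B$. Choose a homogeneous $u\notin\pp_V$, of positive degree divisible by $\ell$, which vanishes on $B$. Every multiple $m$ of $\ell$ is admissible, and for such $m$
$$N_m=mP-\sum_{i\notin J}\rounddown{\gamma_i}E_i.$$
The section $u|_S$ vanishes along $S\cap E_i$ whenever $i\notin J$ and $\rounddown{\gamma_i}>0$. Hence a sufficiently high power of $u$ defines an element of $M_t(S,\Gamma)$.
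\end{proof}

\subsection{Cutting down the stratum}\

\begin{lem}\label{cut}
Let $(S,\Gamma)$ be an adjoint datum of level $t$ adapted to $V$, and let $f\in\pp_V\setminus\pp_S$ be a generator of degree $e$. Then there is an adjoint datum $(S',\Gamma')$ of level $t+e$, adapted to $V$, with $g(S')\subsetneq g(S)$.
\end{lem}

\begin{proof}
Write $D_f=\sum d_iE_i$, so that $d_j=0$ for $j\in J$. Let $I$ be the set of those $i\notin J$ with $V\subset g(S\cap E_i)$.

We first show that $\gamma_i+d_i\geq 1$ for some $i\in I$. Otherwise $(S,\Gamma+D_f)$ is a datum of level $t+e$ adapted to $V$. By Lemma \ref{basic}(ii), and by Lemma \ref{lifting} applied to $(S,\Gamma)$,
$$M_{t+e}(S,\Gamma+D_f)=f\cdot M_t(S,\Gamma)\subset f\cdot(R/\pp_S)\subset\pp_V/\pp_S.$$
This contradicts Lemma \ref{lifting} applied to $(S,\Gamma+D_f)$.

Since $\gamma_i<1$ for all $i\in I$, there is a smallest $c\in(0,1]$ such that $\gamma_{i_0}+cd_{i_0}=1$ for some $i_0\in I$. The number $c$ is rational, and $d_{i_0}>0$. Choose a component $S'$ of $S\cap E_{i_0}$ with $V\subset g(S')$. Let $\Gamma'$ be obtained from $\Gamma+cD_f$ by slightly decreasing those coefficients which equal $1$ and have index in $I\setminus\{i_0\}$.

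Then $(S',\Gamma')$ has level $t+e$ by Lemma \ref{basic}(ii) and openness. It satisfies (a), (b) and (c) by construction. Finally, $f$ vanishes on $g(S')$ but not on $g(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
Let $V\subset Z$ be irreducible of codimension $k\geq 1$, and put $T=e_0+\dots+e_{k-1}$. We have to show that $e(V)\leq T+\lambda+3-k$, so we may assume that $e(V)>T$.

Suppose that $(S,\Gamma)$ is adapted to $V$ and has level $e_0+\dots+e_{c-1}$, where $c=\codim g(S)$. The datum $(Y,\Gamma_0)$ is of this kind, with $c=0$. If $c<k$, choose a generator $f\notin\pp_S$ of degree at most $e_c$. Since $e_c\leq T<e(V)$, we have $f\in\pp_V$. Lemma \ref{cut} then gives a datum of the same kind with a larger value of $c$.

After at most $k$ steps we obtain a datum $(S,\Gamma)$ of level $T$, adapted to $V$, with $g(S)=V$. By Lemma \ref{lifting}, $M_T(S,\Gamma)$ is a nonzero ideal of $R/\pp_V$. By Proposition \ref{window}, it has a nonzero element of some degree $m$ with $0<T\leq m\leq T+(3-k)+\lambda$. Hence $e(V)\leq m$.
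\end{proof}

\section{\bf Generators and relations}\label{generators}

\subsection{Main reduction}\

The divisor of a generator may be reducible and non-reduced, so we cannot restrict to it and argue by induction. Instead we show that the quotient of an adjoint module by a generator is built from adjoint modules on smaller strata. The data in this section need not be adapted to any subvariety, and $n$ is arbitrary.

\begin{lem}\label{filtration}
Let $(S,\Gamma)$ be an adjoint datum of level $t$, put $M=M_t(S,\Gamma)$, and let $f\notin\pp_S$ be a generator of degree $e$. Then $(M/fM)_{\geq t+e}$ has a finite filtration by graded $R$-submodules whose quotients have the form $M_{t+e}(S',\Gamma^*)$, where $(S',\Gamma^*)$ has level $t+e$ and $g(S')\subsetneq g(S)$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(ii),
$$(M/fM)_{\geq t+e}=M_{t+e}(S,\Gamma)/M_{t+e}(S,\Gamma+D_f),$$
and the whole segment from $\Gamma$ to $\Gamma+D_f$ has level $t+e$. Divide this segment into many equal parts, and traverse each part by raising one coefficient at a time. By openness, we obtain an increasing chain of divisors from $\Gamma$ to $\Gamma+D_f$, all of level $t+e$. Each step raises the coefficient of one component of $D_f$ by less than $1/\ell$. The coefficients indexed by $J$ do not change.

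It suffices to treat one step $\Gamma'\leq\Gamma''$, which raises the coefficient of $E_i$ from $\gamma'$ to $\gamma''$. The integers $\roundup{mp_i-\gamma'}$ and $\roundup{mp_i-\gamma''}$ differ if and only if $mp_i-\gamma\in\ZZ$ for some $\gamma\in(\gamma',\gamma'']$. Such a $\gamma$ lies in $\frac1\ell\ZZ$, and the interval contains at most one point of $\frac1\ell\ZZ$. If it contains none, the step does not change the module.

Otherwise, call this point $\gamma^*$, and let $\Gamma^*$ be the divisor between $\Gamma'$ and $\Gamma''$ in which $E_i$ has coefficient $\gamma^*$. It has level $t+e$ by convexity. If $mp_i-\gamma^*\in\ZZ$, then
$$\roundup{mP-\Gamma''}=\roundup{mP-\Gamma^*},\qquad\roundup{mP-\Gamma'}=\roundup{mP-\Gamma^*}+E_i.$$
For all other $m$, the two round-ups on the left sides agree. So for every $m$ there is an exact sequence
$$0\to\LL_m(S,\Gamma'')\to\LL_m(S,\Gamma')\to\bigoplus_{S'}\LL_m(S',\Gamma^*)\to 0,$$
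where $S'$ runs over the components of $S\cap E_i$, if there are any.

These sequences are compatible with the action of a homogeneous $h\in R\setminus\pp_S$. This is clear if $E_i$ does not occur in $D_h$. If it does, its coefficient is at least $1/\ell>\gamma''-\gamma'$. Then $h$ maps the middle terms into the left-hand terms, in agreement with the fact that $h\in\pp_{S'}$ acts by zero on the right. Elements of $\pp_S$ act by zero on all terms.

By Lemma \ref{basic}(i), the sequences remain exact on global sections for $m\geq t+e$. Therefore
$$M_{t+e}(S,\Gamma')/M_{t+e}(S,\Gamma'')\cong\bigoplus_{S'}M_{t+e}(S',\Gamma^*).$$
Since $S'\subset\Supp D_f$ and $f\notin\pp_S$, we have $g(S')\subsetneq g(S)$.
\end{proof}

\subsection{Key theorem}\

Let $Q$ be the weighted polynomial ring on the generators of $R$, and write $w=w(X)$. For a graded $R$-module $M$, put $T_q(M)=\Tor_q^Q(M,\bC)$. The Koszul complex of $Q$ shows that
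\begin{equation}\label{koszul}
M_{\geq b}=0\quad\Longrightarrow\quad T_q(M)_m=0\ \text{ for all } m\geq b+qw.
\end{equation}

\begin{thm}\label{tor}
Let $(S,\Gamma)$ be an adjoint datum of level $t$, and let $k=\codim g(S)$. Then, for all $q\geq 0$,
$$T_q(M_t(S,\Gamma))_m=0\quad\text{whenever } m\geq t+e_k+\dots+e_n+qw.$$
\end{thm}

\begin{proof}
We use descending induction on $k$. Put $M=M_t(S,\Gamma)$, and choose a generator $f\notin\pp_S$ of degree $e\leq e_k$. It acts injectively on $M$ and by zero on $T_q(M)$. Hence $T_q(M)$ embeds in $T_q(M/fM)$, and it suffices to treat $M/fM$.

The quotient of $M/fM$ by $(M/fM)_{\geq t+e}$ satisfies the required vanishing by (\ref{koszul}). By Lemma \ref{filtration}, the submodule $(M/fM)_{\geq t+e}$ is filtered by modules $M_{t+e}(S',\Gamma^*)$ with $\codim g(S')>k$. If $k=n$, there are no such strata, and we are done. If $k<n$, then by induction $T_q$ of each of these modules vanishes in all degrees at least $t+e+e_{k+1}+\dots+e_n+qw$. We conclude by the long exact sequence of $\Tor$.
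\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $s=e_0+\dots+e_n$, and let $f$ be a generator of degree $e_0$. Apply Lemma \ref{filtration} to $R=M_0(Y,\Gamma_0)$. It filters $(R/fR)_{\geq e_0}$ by adjoint modules of level $e_0$ with $\codim g(S')\geq 1$. By Theorem \ref{tor} with $q=0$ and Nakayama's lemma, each of them is generated over $R$ in degrees less than $s$. So is $(R/fR)_{\geq e_0}=R_{>0}/fR$. As $e_0<s$, the ideal $R_{>0}$ is generated in degrees less than $s$. This means that $w\leq s-1$.

The degrees of the minimal relations are the degrees in which $T_1(R)$ is nonzero. Theorem \ref{tor}, applied to $(Y,\Gamma_0)$ with $q=1$, gives
$$w'(X)\leq s-1+w\leq 2(s-1).\qedhere$$
\end{proof}

\begin{example}
Let $X_{6d}\subset\bP(1,a,b,2d,3d)$, with $a\leq b$ and $d=a+b$, be a general member of one of the twelve families of this form in \cite[List 16.6]{Fletcher}. Then $(e_0,e_1,e_2,e_3)=(1,a,b,2d)$. Theorem \ref{key} gives $w\leq 3d$ and $w'\leq 6d$, and both are equalities. Example \ref{ex66} is the case $(a,b)=(5,6)$.
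\end{example}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\

Let $X$ be a weak $\bQ$-Fano $3$-fold, and put $\theta=e_0+e_1$. By Theorem \ref{recursion}, $e_2\leq\theta+\lambda+1$ and $e_3\leq\theta+e_2+\lambda$. Hence
\begin{equation}\label{final}
e_3\leq 2\theta+2\lambda+1,\qquad e_0+e_1+e_2+e_3-1\leq 4\theta+3\lambda+1.
\end{equation}
In view of Theorem \ref{key}, it remains to bound $\theta$ and $\lambda$.

\begin{proof}[Proof of Theorem \ref{main1}]
Here $Z=X$, so $e_1\leq m$ whenever $|-mK_X|$ is nonempty and has no fixed part. We use two results on $\bQ$-Fano $3$-folds from \cite{CJ}, the first of which goes back to Alexeev.
\begin{itemize}
\item[(F4)] If $P_{-1}\geq 2$, then $|-K_X|$ has no fixed part. If $P_{-1}=1$, then its unique member is a prime divisor (\cite[Theorem 3.2]{CJ} with $m=1$).
\item[(F5)] If $P_{-1}=0$, then $|-m_1K_X|$ is nonempty and has no fixed part for some $1\leq m_1\leq 11$. One can take $m_1\leq 8$ unless the basket is one of No.1--No.4 or No.A--No.F of \cite[Theorem 3.12]{CJ}, and $m_1\leq 10$ for No.1.
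\end{itemize}
Statement (F5) is contained in the proof of \cite[Theorem 3.12]{CJ}. Every $m_1$ found there comes from \cite[Theorem 3.2(III) or Theorem 3.4]{CJ}, and both of these assert that there is no fixed part.
\smallskip

{\bf Case 1.} $P_{-1}>0$.

If $P_{-1}\geq 2$, then $e_0=e_1=1$. If $P_{-1}=1$, let $f$ span $R_1$. By (F1) there is an element of $R_8$ not proportional to $f^8$. Dividing it by the highest possible power of $f$, we get an element of degree between $1$ and $8$ that does not vanish on the prime divisor $\{f=0\}$. So in both cases $\theta\leq 9$. Also $\lambda\leq 23$ by Lemma \ref{lambda}(i).
\smallskip

{\bf Case 2.} $P_{-1}=0$ and $P_{-2}>0$.

Here $e_0=2$. The sets of indices of No.A--No.F are
$$\{2,5,7\},\ \{2,5,9\},\ \{2,5,11\},\ \{2,5,13\},\ \{2,5,8\},\ \{2,3,5,9\}.$$
For these baskets $\lambda\leq 17$, and $\theta\leq 13$ by (F5). For all other baskets, $\theta\leq 10$ by (F5) and $\lambda\leq 21$ by Lemma \ref{lambda}(ii).
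\smallskip

{\bf Case 3.} $P_{-2}=0$.

We use (F3), (F5) and Lemma \ref{lambda}(iii). For No.1--No.4 they give $\theta\leq 15$ and $\lambda\leq 13$. For No.5--No.23 they give $\theta\leq 12$ and $\lambda\leq 15$.
\smallskip

The resulting upper bounds in (\ref{final}) are as follows.
$$\begin{array}{c|ccccc}
(\theta,\lambda)&(9,23)&(13,17)&(10,21)&(15,13)&(12,15)\\ \hline
2\theta+2\lambda+1&65&61&63&57&55\\
4\theta+3\lambda+1&106&104&104&100&94
\end{array}$$
Thus $e_3\leq 65$, and Theorem \ref{key} gives $w(X)\leq 106$ and $w'(X)\leq 212$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{recursion} with $k=1$, we have $\theta\leq 2e_0+\lambda+2$. So (\ref{final}) yields
$$e_3\leq 4e_0+4\lambda+5,\qquad e_0+e_1+e_2+e_3-1\leq 8e_0+7\lambda+9.$$
If $P_{-2}>0$, then $e_0\leq 2$ and $\lambda\leq 23$, and the right-hand sides are at most $105$ and $186$. If $P_{-2}=0$, then $e_0\leq 5$ by (F3) and $\lambda\leq 15$ by Lemma \ref{lambda}(iii), and they are at most $85$ and $154$. The theorem now follows from Theorem \ref{key}.
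\end{proof}

\end{document}
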